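\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\VF}{VF_{alg}}
\DeclareMathOperator{\LieA}{Lie_{alg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[$SL_2$-actions and the algebraic density property]
{A short proof of the algebraic density property for $SL_2$-varieties and homogeneous spaces}
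\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SL_2$ act on a smooth affine variety $X$, and let $\delta$ be the vector
field of a unipotent subgroup. We show by a few bracket computations that the
Lie algebra generated by complete algebraic vector fields contains $I\delta$
for a nonzero ideal $I\subset\C[X]$. This gives a short proof of the criterion
of Donzelli, Dvorsky and Kaliman for the algebraic density property, without
their assumptions that the actions are fixed point free and non-degenerate. In
particular, we recover the algebraic density property of all connected affine
homogeneous spaces other than the line and the tori.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of Donzelli, Dvorsky
and Kaliman \cite{DDK}. That theorem concerns the following notion, which
Varolin \cite{V1} extracted from the work of Anders\'en and Lempert \cite{AL}.

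\begin{definition}
Let $X$ be a smooth complex affine variety. Write $\VF(X)$ for the Lie algebra
of its algebraic vector fields, and $\LieA(X)$ for the subalgebra generated by
those that are complete, i.e.\ have a holomorphic flow defined for all complex
times. One says that $X$ has the \emph{algebraic density property} if
$\LieA(X)=\VF(X)$.
\end{definition}

T\'oth and Varolin \cite{TV1}, \cite{TV2} used representation theory to treat
semi-simple groups and the affine homogeneous spaces of semi-simple groups of
adjoint type. Kaliman and Kutzschebauch \cite{KK1} introduced compatible pairs
of vector fields as a means of finding $\C[X]$-modules inside $\LieA(X)$. The
main theorem of \cite{DDK} asserts the algebraic density property when $\Aut X$
is transitive and $X$ has sufficiently many fixed point free non-degenerate
$SL_2$-actions. Its proof seeks compatible pairs through Luna's slice theorem
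and an analysis of torus quotients. The application to spaces $G/R$ with $R$
reductive uses, in addition, the classification of nilpotent orbits. It was
extended in \cite{KK2} to all affine homogeneous spaces by arguments that build
on \cite{DDK}. More recently, Andrist, Draisma, Freudenburg, Huang and
Kutzschebauch \cite{ADFHK} characterized, by commutative algebra, the
$SL_2$-actions that give a compatible pair or triple. Their criterion requires
an irreducible submodule of $\C[X]$ of dimension 2 or 3, so it does not cover
all the actions allowed in \cite{DDK} (see Remark \ref{rem}).

We dispense with compatibility and prove the following directly.

\begin{theorem*}
Let $SL_2$ act algebraically on an irreducible smooth affine variety $X$, and
let $\delta$ be the vector field of a $\C_+$-subgroup. Then
$a\,\C[X]\,\delta\subset\LieA(X)$ for some nonzero $a\in\C[X]$.
\end{theorem*}

The ingredients have clear precedents. The case of even weights (Lemma
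\ref{even}) is due to T\'oth and Varolin \cite{TV1}, \cite[Section 3]{TV2}, and
we include a short proof of it. They also bracket a field of even weight with
one of odd weight, as we do in (\ref{parity}). They use this in an induction
whose starting point is a hypothesis on a whole set of generators of $\C[X]$.
The passage from a submodule of $\LieA(X)$ to all vector fields (Proposition
\ref{criterion}) is the idea of \cite{KK1}. Our contribution is the observation
that joins the two methods: a \emph{single} highest weight vector of odd weight
already yields an ideal, and no hypothesis is needed for this.

Section 2 contains two preliminary facts, with proofs. Section 3 proves the
Theorem above and deduces the main theorem of \cite{DDK}, using beyond these
facts only the finite-dimensional representations of $\mathfrak{sl}_2$.
Homogeneous spaces are treated in Section 4.

\section{Preliminaries}

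Throughout, $X$ is a smooth irreducible complex affine
variety\footnote{Irreducibility costs nothing. If $\Aut X$ is transitive then
the components of $X$ are isomorphic, and the hypotheses of Theorem \ref{main}
pass to the component of $x_0$. The algebraic density property can be checked
on each component separately.}, $A=\C[X]$ and $\cL=\LieA(X)$. Vector fields are
regarded as derivations of $A$, so that
$[\xi,f\eta]=\xi(f)\eta+f[\xi,\eta]$. The field of an algebraic $\C_+$-action
is called locally nilpotent, and that of an algebraic $\C^*$-action is called
semi-simple. Both kinds are complete. Further complete fields come from the
following fact of Varolin \cite{V2}.

\begin{lemma}\label{shear}
If $\xi$ is complete and $f\in A$ satisfies $\xi^2f=0$, then $f\xi$ is complete.
\end{lemma}

\begin{proof}
Let $\gamma:\C\to X$ be an integral curve of $\xi$. Then
$f(\gamma(s))=\alpha+\beta s$ for some constants $\alpha,\beta$. The solution
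of $s'=\alpha+\beta s$, $s(0)=0$, is entire, and $\gamma(s(t))$ is the integral
curve of $f\xi$ through $\gamma(0)$.
\end{proof}

\begin{notation}
Let $\cM$ be the set of all $\xi\in\VF(X)$ such that $I\xi\subset\cL$ for some
nonzero ideal $I$ of $A$. Since $A$ is a domain, $\cM$ is an $A$-module, and
$p\xi\in\cM$ with $0\ne p\in A$ implies $\xi\in\cM$. Since $\cL$ is invariant
under $\Aut X$, so is $\cM$.
\end{notation}

\begin{proposition}\label{criterion}
Suppose that $\Aut X$ is transitive and that the values of the fields from
$\cM$ span $T_{x_0}X$ at some point $x_0$. Then $X$ has the algebraic density
property.
\end{proposition}

\begin{proof}
Take $\xi_1,\dots,\xi_n\in\cM$ whose values form a basis of $T_{x_0}X$. They
form a basis of the rational vector fields over $\C(X)$. So for each
$\xi\in\VF(X)$ there is $p\neq0$ with $p\xi\in\sum A\xi_i\subset\cM$, and hence
$\cM=\VF(X)$. As this module is finitely generated, the ideal
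\[
J=\{p\in A \mid p\,\VF(X)\subset\cL\}
\]
is nonzero. Its zero set is a proper subset of $X$ invariant under $\Aut X$,
and is therefore empty. By the Nullstellensatz $1\in J$.
\end{proof}

\section{$SL_2$-actions and the algebraic density property}

\begin{notation}\label{sl2}
An algebraic $SL_2$-action on $X$ gives locally nilpotent fields $E,F$ and a
semi-simple field $H$ with
\[
[E,F]=H,\qquad [H,E]=2E,\qquad [H,F]=-2F.
\]
The field of any $\C_+$-subgroup can be taken as $E$ (the pair $F,E$ is denoted
by $\delta_1,\delta_2$ in \cite{DDK}). All three fields lie in $\cL$, so $\cL$
is stable under brackets with them.

Weights are eigenvalues of $H$. The algebra $A$ is a direct sum of
finite-dimensional irreducible modules. Each of them has a basis
$a,Fa,\dots,F^na$, where $a$ is a \emph{highest weight vector} of weight $n$,
that is, $Ea=0$ and $Ha=na$. The weight of $F^ka$ is $n-2k$. Consequently, in
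any finite-dimensional $\mathfrak{sl}_2$-module,
\begin{equation}\label{inj}
\text{$F^k$ is injective on the space of vectors of weight $2k$}\quad(k\ge0).
\end{equation}
\end{notation}

Following \cite{KK1}, call a finite subset of $T_{x_0}X$ a \emph{generating
set} if its images under the stabilizer of $x_0$ in $\Aut X$ span $T_{x_0}X$.
The next statement is the main theorem of \cite{DDK}, except that the actions
may now have fixed points and may be degenerate.

\begin{theorem}\label{main}
Suppose that $\Aut X$ is transitive. Consider $N$ algebraic $SL_2$-actions on
$X$, and let $E_1,\dots,E_N$ be associated locally nilpotent fields, one for
each action. If $\{E_1(x_0),\dots,E_N(x_0)\}$ is a generating set at some point
$x_0$, then $X$ has the algebraic density property.
\end{theorem}

We shall deduce it from the Theorem of the Introduction, which we restate.

\begin{theorem}\label{ideal}
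For every algebraic $SL_2$-action on $X$ there is a nonzero $a\in A$ with
$aA\,E\subset\cL$. In particular $E\in\cM$.
\end{theorem}

Two lemmas prepare the proof.

\begin{lemma}\label{top}
If $a$ is a highest weight vector, then $aH\in\cL$.
\end{lemma}

\begin{proof}
We have $Ea=0$ and $E^2(Fa)=E(Ha)=0$. By Lemma \ref{shear} the fields $aE$ and
$(Fa)E$ are complete. Hence $aH=(Fa)E-[F,aE]\in\cL$.
\end{proof}

\begin{lemma}\label{even}
If $b\in A$ has even weight, then $bH\in\cL$.
\end{lemma}

\begin{proof}
By linearity we may assume that $b=F^ka$, where $a$ is a highest weight vector
of weight $2m$. In view of Lemma \ref{top} we may also assume $m\geq1$ and
$k\geq 1$. The rules $[F,gF]=(Fg)F$ and $[F,gH]=(Fg)H+2gF$ give, by induction on
$j\geq1$,
\begin{equation}\label{string}
(\ad F)^j(aH)=(F^ja)H+2j\,(\ad F)^{j-1}(aF).
\end{equation}
The left side lies in $\cL$ by Lemma \ref{top}. For $j=m$ the field $(F^ma)H$
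is complete, because $H(F^ma)=0$. Therefore
\[
(\ad F)^{m-1}(aF)\in\cL .
\]
Let $W$ be the span of the fields $(F^ia)E$, $(F^ia)F$, $(F^ia)H$ with
$0\le i\le 2m$. It is a finite-dimensional $\mathfrak{sl}_2$-module under
brackets, and $aF\in W$ has weight $2(m-1)$. Applying (\ref{inj}) to the module
$W/(W\cap\cL)$ we get $aF\in\cL$. Now (\ref{string}) with $j=k$ shows that
$(F^ka)H\in\cL$.
\end{proof}

\subsection{Proof of Theorems \ref{ideal} and \ref{main}}
We first find a nonzero $a\in\Ker E$ with $aA\,H\subset\cL$. If all weights of
$A$ are even, $a=1$ will do by Lemma \ref{even}. Otherwise let $a$ be a highest
weight vector of odd weight $n$, and let $b\in A$ have weight $k$. If $k$ is
odd, then $ab$ has even weight, and $abH\in\cL$ by Lemma \ref{even}. If $k$ is
even, then $aH$ and $bH$ lie in $\cL$ by the two lemmas, and
\begin{equation}\label{parity}
[bH,aH]=(n-k)\,abH .
\end{equation}
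Since $n-k$ is odd, again $abH\in\cL$. Thus $aA\,H\subset\cL$. As $Ea=0$, we
obtain for every $b\in A$
\[
2ab\,E=a(Eb)H-[E,abH]\in\cL ,
\]
which proves Theorem \ref{ideal}.

In the setting of Theorem \ref{main} we now have $E_i\in\cM$ for all $i$. If
$\varphi\in\Aut X$ fixes $x_0$, then $\varphi_*E_i$ lies in $\cM$ and takes the
value $d\varphi(E_i(x_0))$ at $x_0$. These values span $T_{x_0}X$ by
hypothesis, so Proposition \ref{criterion} applies. \qed

\begin{remark}\label{rem}
In \cite{DDK} the main theorem is derived from the assertion that the pair
$F,E$ is compatible for every fixed point free non-degenerate action. By the
definition used there, this requires a function $g$ with $Fg\neq0$ and
$F^2g=E^2g=0$. We do not reprove this assertion, and it does not hold in that
generality.

Indeed, let $X=SL_2/Q$, where $Q$ is the quaternion group of order 8. The action
on $X$ is transitive with finite stabilizers. Since $Q$ fixes no nonzero linear
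or quadratic binary form, $A$ has no irreducible submodule of dimension 2 or 3.
In an irreducible module of dimension at least 4 one has
$\Ker E^2\cap\Ker F^2=0$. So $F^2g=E^2g=0$ forces $g$ to be constant. The
criterion of \cite[Theorem 1.1]{ADFHK} does not apply to this action either,
whereas Theorem \ref{main} does, when used for three suitable conjugates of $E$.
\end{remark}

\section{Applications to homogeneous spaces}

For a semi-simple group $G$, the algebraic density property of an affine
homogeneous space follows at once from Theorem \ref{main}, because $\Lie G$ is
spanned by root vectors and their conjugates, and each of these lies in an
$\mathfrak{sl}_2$-subalgebra. To handle the radical of a general group we use
the identity
\begin{equation}\label{KK}
[\eta,f\xi]-[f\eta,\xi]=\eta(f)\,\xi+\xi(f)\,\eta\qquad
(f\in A,\ \ \xi,\eta\in\VF(X)),
\end{equation}
which also underlies the method of \cite{KK1}. The next lemma is an
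infinitesimal version of the way flows of the fields $f\xi$, $f\in\Ker\xi$, are
used in \cite{KK1}, \cite{KK2} to move tangent vectors.

\begin{lemma}\label{spread}
Suppose that $\cM\ne0$. Then $\cM$ contains

{\rm(1)} every locally nilpotent field $\xi$;

{\rm(2)} every semi-simple field $\xi$ for which there is an invertible
$t\in A$ with $\xi t=ct$, where $c$ is a nonzero integer.
\end{lemma}

\begin{proof}
Let $\xi\ne0$. In both cases there is $t\in A$ such that $\xi t\ne0$ and $A$ is
algebraic over $(\Ker\xi)[t]$. In case (1) take $t$ with $\xi t\neq0=\xi^2t$.
Then $A\subset(\Ker\xi)[t,1/\xi t]$ by the standard local slice construction
\cite[Chapter 1]{Fr}. In case (2) we may assume $c>0$, replacing $t$ by $1/t$
if necessary. The algebra $A$ is spanned by functions $g$ with $\xi g=kg$,
$k\in\mathbb Z$, and for these $g^ct^{-k}\in\Ker\xi$.

Since $\cM\neq0$, there is a field $\theta\ne0$ with $A\theta\subset\cL$. For
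$f\in\Ker\xi$ and $b\in A$, identity (\ref{KK}) and Lemma \ref{shear} give
\[
b\,\theta(f)\,\xi=[b\theta,f\xi]-[fb\theta,\xi]\in\cL .
\]
So $\xi\in\cM$ if $\theta(f)\ne0$ for some $f\in\Ker\xi$. If there is no such
$f$, the derivation $\xi(t)\theta-\theta(t)\xi$ vanishes on $(\Ker\xi)[t]$, and
hence on $A$. Then $\theta(t)\xi=\xi(t)\theta$ is a nonzero element of $\cM$,
and again $\xi\in\cM$.
\end{proof}

Together with Theorem \ref{ideal} and Proposition \ref{criterion}, part (1)
shows that one action is often enough.

\begin{corollary}
Suppose that $\Aut X$ is transitive and that locally nilpotent fields span the
tangent space at some point. If $X$ admits a nontrivial $SL_2$-action, then $X$
has the algebraic density property.
\end{corollary}

The following result is due to \cite{DDK} and \cite{KK2}. It includes the
connected spaces $G/R$ with $R$ reductive considered in \cite{DDK}, since these
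are affine. The surface $SL_2/N(\C^*)$, where $N(\C^*)$ is the normalizer of a
maximal torus, was left open in the 2008 version of \cite{DDK}. It needs no
separate treatment here.

\begin{theorem}\label{homog}
Let $X$ be a connected affine homogeneous space of a linear algebraic group
$G$. If $X$ is isomorphic neither to $\C$ nor to a torus $(\C^*)^l$, then $X$
has the algebraic density property.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and acts faithfully. Write $X=G/R$, where
$R$ is the stabilizer of a point $x_0$.

We show first that $\cM\neq0$. If $G$ is not solvable, there is a nontrivial
homomorphism $SL_2\to G$, and Theorem \ref{ideal} applies. If $G$ is solvable,
we use Rosenlicht's theorem that every homogeneous space of a connected
solvable linear algebraic group is isomorphic to some $\C^k\times(\C^*)^l$ (see
\cite[Theorem 1]{Br}). By hypothesis $k\geq1$ and $k+l\geq2$. So $X=\C\times Y$,
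where $Y$ carries a nonzero complete field $\eta$. Let $z$ be the coordinate on
$\C$, and let $p\in\C[Y]$, $q\in\C[z]$. By (\ref{KK}),
\[
pq\,\eta=[p\,\partial_z,\;zq\,\eta]-[zp\,\partial_z,\;q\,\eta],
\]
and the four fields on the right are complete by Lemma \ref{shear}. Hence
$A\eta\subset\cL$ and $\eta\in\cM$.

Now let $U\subset G$ be the product of the unipotent radical and the derived
group of a Levi subgroup. Then $U$ is closed and normal, $G/U$ is a torus, and
$\Lie U$ is spanned by nilpotent elements. The quotient $T'=G/UR$ is a torus as
well. Let $\pi:X\to T'$ be the natural map. The kernel of $d\pi$ at $x_0$ is
the image of $\Lie U$ in $T_{x_0}X$. By Lemma \ref{spread}(1) it is spanned by
values of fields from $\cM$.

A maximal torus of $G$ maps onto $T'$. So there are one-parameter subgroups
$\lambda_1,\dots,\lambda_r:\C^*\to G$ whose tangent vectors project to a basis
of $\Lie T'$. For each $i$ choose a character $\chi_i$ of $T'$ that is
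nontrivial on the image of $\lambda_i$. Then the semi-simple field $\xi_i$ of
$\lambda_i$ and the function $t=\chi_i\circ\pi$ satisfy the condition of Lemma
\ref{spread}(2), so $\xi_i\in\cM$. The vectors $\xi_i(x_0)$ span $T_{x_0}X$
modulo the kernel of $d\pi$. Thus the values of the fields from $\cM$ span
$T_{x_0}X$, and Proposition \ref{criterion} completes the proof.
\end{proof}

\end{document}
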